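\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]

\title{\textbf{An exact reduction of Hawkes processes to Poisson processes\\ and detection of dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stable network of point processes with finite memory, such as a nonlinear Hawkes process with self-excitation and feedback, observed during a time $T$. We show that a selection of the spikes, which uses no unknown parameter, produces independent Poisson processes, one for each ordered pair of neurons. Their intensities are the responses to an isolated spike, multiplied by a sample size of order $T$. The reduction needs no smoothness and is exact outside an observable event of exponentially small probability. Together with a converse, it places the minimax risk of every decision problem about an interaction function between two Poisson minimax risks. In particular, we obtain a test of the nullity of one interaction which has level $\alpha$ for every $T$, whatever the self-excitation of the target and the behaviour of the source. This test attains the optimal adaptive rates over Besov and sparse weak Besov bodies. The method relies on silences of the target, and we prove that the resulting cost is optimal on the exponential scale.
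\end{abstract}

\section{Introduction}

A simultaneous recording of $d$ neurons yields $d$ spike trains, that is, point processes $N_1,\dots,N_d$. The basic question about such data is whether the spikes of a neuron $p$, the parent, change the firing rate of another neuron $c$, the child. Three features make it difficult. Each neuron reacts to its own spikes, the child may act back on the parent, and firing rates drift during an experiment. The usual model for the first two is the complete Hawkes model \cite{Haw,BM}, in which each $N_c$ has conditional intensity
\begin{equation}\label{hawkes}
\lambda_c(t)=\phi_c\Big(\nu_c+\sum_{q=1}^d\int_{[t-A,t)}h_{qc}(t-s)\,dN_q(s)\Big).
\end{equation}
Here $\phi_c\ge0$ is a link function, and the interaction functions $h_{qc}$ vanish outside $(0,A]$, with $A$ known. The model is called linear when $\phi_c(x)=x_+$, $\nu_c>0$ and $h_{qc}\ge0$.

Sansonnet and Tuleau-Malot \cite{STM} tested the hypothesis $h_{pc}=0$ in the Poissonian interactions model, where the parent is a homogeneous Poisson process and $h_{pc}$ is the only interaction. Under their null hypothesis the children are uniformly distributed, which gives a test with a non-asymptotic level. They bounded its separation rate by $(\ln T/T)^{\gamma/(1+2\gamma)}$ on intersections of Besov and weak Besov bodies. They left open the treatment of the complete model and of non-stationary recordings.

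The obstacle is that, in the complete model, the null hypothesis leaves a dependent process with unknown functional parameters. Duverger and Rousseau \cite{DR} recently singled out this problem. They treat it asymptotically in the stationary linear model, through a Bernstein--von Mises theorem. Other tests concern the Poisson null hypothesis \cite{DK} or parametric models \cite{Lotz}, or are asymptotic and require estimators of the nuisance functions \cite{CPH}. Permutation tests \cite{ABFR} and jitter methods \cite{AHHG} have non-asymptotic levels, but their null hypotheses do not allow a general action of the child on the parent. Estimation in \eqref{hawkes} has its own theory \cite{RBS,HRR,DRR,SRR}, in which rates typically carry extra logarithmic factors. Graph recovery is studied in \cite{DGLO,DGNP,MS}. By contrast, inference on the intensity of a Poisson process is very well understood; see \cite{IK,FLR} for tests.

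We show that the complete model reduces to the Poisson model.
\begin{itemize}
\item From one trajectory we extract $d^2$ independent Poisson processes with intensities $n\,\phi_c(\nu_c+h_{pc})$, where $n$ is of order $T$ (Theorem~\ref{t1}). The intensities may in fact be arbitrary measurable functions of the recent past, and may change after each period of logarithmic length.
\item For any class of interaction functions and any bounded loss, the minimax risk lies between two Poisson minimax risks with sample sizes of order $T$ (Theorem~\ref{t2}). A second converse holds at each value of the nuisance parameters of the linear model (Theorem~\ref{t3}).
\item Every test of homogeneity of a Poisson process therefore gives a test of $h_{pc}=0$. Its level holds for every $T$, with no assumption on the parent (Proposition~\ref{p2}). We deduce adaptive separation rates and matching lower bounds (Theorem~\ref{t4}).
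\item The reduction waits for silences, which are rare when the memory is long. We show that every equally valid test needs the same recording time, up to factors polynomial in the memory length (Theorem~\ref{t5}).
\end{itemize}

The construction is simple. At lag $u$ after an isolated spike of $p$, the intensity of $c$ is a fixed function of $u$. All the dependence of the network is then contained in the random number of visits to each lag. Keeping exactly the first $n$ visits to every lag removes it.

Several ingredients are classical. The fact that a predictable transformation with a deterministic compensator yields a Poisson process goes back to Meyer \cite{Mey} and Kallenberg \cite{Kal}. The usual time rescaling needs the intensity to be known, whereas our transformation does not. Counting visits is the idea of a risk set \cite{Aal}, and using the first $n$ visits to a state is standard for finite Markov chains \cite{Bil}. Empty windows are renewal times of Hawkes processes \cite{CGMT}, and they are used for identifiability and posterior concentration in \cite{SRR}. Our calculations inside the Poisson model follow \cite{Ing,Spo,FLR}. The lower bound of Theorem~\ref{t5} adapts an idea of Shah and Peters \cite{SP}: a continuous conditioning variable can encode the rest of the data. To our knowledge, the reduction, its converses and their consequences for the complete model are new.

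Section~2 describes the procedure and Section~3 states the results. Section~4 discusses their scope, and Section~5 contains the proofs.

\section{Description of the procedure}

Throughout, $N_1,\dots,N_d$ are point processes on $[-A,T]$ with finitely many points, no two of them simultaneous, and $N=\sum_qN_q$. They are adapted to a filtration $(\mathcal F_t)_{0\le t\le T}$ satisfying the usual conditions, and intensities refer to this filtration. To allow for drifting parameters, we cut $(0,T]$ into $W$ \emph{periods} $I_1,\dots,I_W$ of length $\ell=T/W$. On a first reading one may take $W=1$.

\subsection{The extracted samples}

For $t\in(0,T]$, let $\sigma_t$ be the last point of $N$ strictly before $t$, let $J_t$ be the neuron that emitted it, and let $U_t=t-\sigma_t$. We call $t$ \emph{quiet} if $\sigma_t$ exists, $U_t\le2A$, and $[t-A,t)$ contains no spike other than $\sigma_t$.

The pair $(p,c)$ has \emph{profile} $f^w_{pc}$ on $I_w$ if $f^w_{pc}$ is a deterministic integrable function on $(0,2A]$ and
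\begin{equation}\label{profile}
\lambda_c(t)=f^w_{pc}(U_t)\quad\text{at all quiet times $t\in I_w$ with $J_t=p$.}
\end{equation}
The case $p=c$ is allowed. We write $f_{pc}=W^{-1}\sum_wf^w_{pc}$. Apart from integrability, a profile exists whenever $\lambda_c(t)$ is, on each period, a fixed function of the ages and labels of the spikes in $[t-A,t)$. In model \eqref{hawkes},
\[f_{pc}(u)=\phi_c\big(\nu_c+h_{pc}(u)\big).\]
The lags in $(A,2A]$ serve as a control, since the profile there is the spontaneous rate.

Fix an integer $n$, the \emph{depth}. A quiet time $t$ is \emph{retained} if it is one of the first $n$ quiet times of its period that have the same value of $(J_t,U_t)$. The sample extracted for $(p,c)$ is the point process
\[\Pi_{pc}(n)=\sum_{t\in N_c,\ t\text{ retained},\ J_t=p}\delta_{U_t}.\]
Let $Y_p^w(u)$ be the number of quiet times in $I_w$ with $(J_t,U_t)=(p,u)$. The sample is \emph{complete} on the observable event
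\[\Omega_p(n)=\{Y_p^w(u)\ge n\text{ for all $w$ and all }u\in(0,2A]\}.\]
These objects are easy to compute. Apart from the ends of the periods, a spike whose gaps to its neighbours in $N$ are $G^-$ and $G^+$ visits the lags $u>0$ with $A-G^-<u\le\min(G^+,2A)$.

\subsection{A test in the Poisson model}\label{sec:psi}

Any test of homogeneity on $(0,2A]$ can be used below, including the Monte Carlo calibrated tests of \cite{FLR}. For the explicit rates we use the following one. Choose the time unit so that $A=1$. Let $\mathcal D_{-1}=\{(0,2]\}$, and for $j\ge0$ let $\mathcal D_j$ be the set of dyadic subintervals of $(0,1]$ of length $2^{-j}$. Given a sample and an interval $\Delta$, let $X_\Delta$ be the number of points in $\Delta$. Let $D_\Delta$ be the number in its right half minus the number in its left half.

For an integer $m\ge1$, put $j_0=\lfloor\log_2m^2\rfloor$, $x=\ln(8m^2/\alpha)$ and $y=\ln(2(j_0+1)/\alpha)$. Put also
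\[Q_j=\sum_{\Delta\in\mathcal D_j}(D_\Delta^2-X_\Delta),\qquad V_j=\sum_{\Delta\in\mathcal D_j}X_\Delta^2\1_{X_\Delta\ge2},\qquad M_j=\max_{\Delta\in\mathcal D_j}X_\Delta.\]
The test $\Psi_{m,\alpha}$ rejects if $D_\Delta^2>2xX_\Delta$ for some $\Delta\in\mathcal D_j$ with $-1\le j\le j_0$, or if $Q_j>2\sqrt{yV_j}+2yM_j$ for some $0\le j\le j_0$. It has level $\alpha$ by Lemma~\ref{l3}.

\subsection{The test of interaction}

Fix $p\ne c$. Our null hypothesis is
\begin{quote}
$\mathcal H_0$: on each period, $\lambda_c(t)$ is some measurable function of the ages and labels of the spikes emitted in $[t-A,t)$ by the neurons other than $p$.
\end{quote}
It contains every model \eqref{hawkes} with $h_{pc}=0$. The neurons other than $c$ need not even have intensities. Under $\mathcal H_0$ each $f^w_{pc}$ is constant.

For $k\ge1$, let $n_k=\lfloor\ell/(2^kA)\rfloor$ and $\alpha_k=\alpha/(k(k+1))$. We reject $\mathcal H_0$ when
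\begin{equation}\label{test}
\Phi_\alpha=\max_{k:\,n_k\ge1}\ \1_{\Omega_p(n_k)}\,\Psi_{Wn_k,\alpha_k}\big(\Pi_{pc}(n_k)\big)
\end{equation}
equals one, an empty maximum being zero.

\section{Main theoretical results}

\subsection{The reduction}

The following stability assumption ensures that the samples are large. It plays no part in the level of the test.

\medskip\noindent\textbf{Assumption (S).} There are constants $a,b>0$ and $r\in(0,1)$, weights $v_q\in[1,b]$, and functions $g_q\ge0$ on $(0,A]$ with $\int g_q\le rv_q$, such that:
\begin{enumerate}
\item[(S1)] $\sum_qv_q\lambda_q(t)\le b+\sum_q\int_{[t-A,t)}g_q(t-s)\,dN_q(s)$;
\item[(S2)] $\lambda_p(t)\ge a$ whenever $N[t-A,t)=0$;
\item[(S3)] $\E\exp(N[-A,0]/b)\le2$.
\end{enumerate}
Condition (S1) holds for bounded intensities. It also holds in \eqref{hawkes} when the links are nondecreasing and $1$-Lipschitz and the matrix $(\int(h_{qc})_+)_{q,c}$ has spectral radius less than one. Condition (S3) holds for a network started with no spike. By Lemma~\ref{l2} and Fatou's lemma, it also holds, with a larger $b$, for a stationary limit of such a network.

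\begin{thm}\label{t1}
\emph{(i)} Let $\mathcal E$ be a set of ordered pairs that have a profile on each period, and fix $n$. On an extension of the probability space there are independent Poisson processes $\Pi^*_{pc}$, $(p,c)\in\mathcal E$, with intensities $Wnf_{pc}$, such that
\[\Pi_{pc}(n)=\Pi^*_{pc}\quad\text{on }\Omega_p(n).\]
This remains true if the quiet times are replaced, in all the definitions, by a predictable subset of them.

\emph{(ii)} Under (S), there is $\kappa=\kappa(A,a,b,r)>0$ such that, for $\ell\ge4A$ and $n\le\kappa\ell$,
\[\P\big(\Omega_p(n)^{\mathsf c}\big)\le3We^{-\kappa\ell}.\]
\end{thm}

The interaction functions may be unbounded and irregular. The total sample size $Wn$ is of order $T$ as soon as $\ell\ge(2/\kappa)\ln T$, so the parameters may change arbitrarily between periods of logarithmic length. Variation inside a period is covered by the next result.

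\begin{prop}\label{p1}
Suppose that, for one pair, \eqref{profile} is replaced by $\lambda_c(t)=(1+\epsilon_t)f^w_{pc}(U_t)$, with $\epsilon_t$ predictable and $|\epsilon_t|\le\epsilon\le1/2$. Then $\Pi_{pc}(n)$ coincides on $\Omega_p(n)$ with a process whose total variation distance to the Poisson process of intensity $Wnf_{pc}$ is at most
\[\tfrac12\big(\exp(2\epsilon^2Wn\|f_{pc}\|_1)-1\big)^{1/2}.\]
\end{prop}

For instance, take a linear model with baseline $\nu_c(t/T)$, where $\nu_c$ is positive and H\"older of exponent $s\in(1/2,1]$ on $[0,1]$. With $\ell$ of order $(\ln T)^2$ we have $\epsilon=O((\ell/T)^s)$, and the distance tends to zero.

\subsection{Comparison with the Poisson model}

In this subsection $W=1$. Let $p\ne c$, and let $(f_\theta)_{\theta\in\Theta}$ be any family of nonnegative integrable functions on $(0,2A]$ that are constant on $(A,2A]$. For each $\theta$, let $\mathcal M(\theta)$ be a set of laws of networks with $f_{pc}=f_\theta$. Its elements correspond to the values of the nuisance parameters.

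We single out one such value. A family of \emph{reference networks} starts with no spike, and its trains other than $N_c$ have a law that does not depend on $\theta$. The spikes of $p$ are more than $A$ apart. Given these trains, $N_c$ is a Poisson process with intensity $f_\theta(t-s)$ if $p$ has a spike $s\in[t-A,t)$, and $f_\theta(2A)$ otherwise. Model \eqref{hawkes} contains such a family for every link $\phi_c$: take $\phi_p(x)=x_+$, $h_{pp}=-\nu_p\1_{(0,A]}$, and no other interaction than $h_{pc}$.

Consider a standard Borel space of decisions and a loss $\mathcal L(\theta,\cdot)$, measurable with values in $[0,1]$. With the infimum taken over randomized rules, put
\[\mathcal R^{\rm net}(T)=\inf_{\hat a}\ \sup_{\theta\in\Theta}\ \sup_{P\in\mathcal M(\theta)}\E_P\,\mathcal L(\theta,\hat a).\]
Let $\mathcal R^{\rm Poi}(n)$ be the minimax risk when one observes instead a Poisson process with intensity $nf_\theta$.

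\begin{thm}\label{t2}
Assume that all the networks satisfy (S) with the same $a,b,r$, and that the sets $\mathcal M(\theta)$ contain a family of reference networks. Then, for every decision problem and every $T\ge4A$,
\[\mathcal R^{\rm Poi}(\lceil T/A\rceil)\ \le\ \mathcal R^{\rm net}(T)\ \le\ \mathcal R^{\rm Poi}(\lfloor\kappa T\rfloor)+3e^{-\kappa T}.\]
\end{thm}

The constant $\kappa$ depends neither on the loss nor on the complexity of $\Theta$. Thus unknown self-excitation and feedback cost at most a constant factor in recording time. Taking for $\mathcal L$ the indicator of a large error, we see that Poisson rates of estimation in probability, in any norm and over any class, carry over with no logarithmic loss. A Poisson confidence set keeps its coverage for every $T$, provided one returns $\Theta$ when the sample is incomplete.

Only the left inequality uses reference networks, and the linear model does not contain them. For that model we give another converse, which holds even when all the nuisance parameters are known.

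\begin{thm}\label{t3}
Consider a linear Hawkes network started with no spike, in which all parameters are fixed except $h=h_{pc}\ge0$. Let $P_h$ be its law, and let $h$ range over a set on which (S) holds with the same $a,b,r$. For $\eta\in(0,1)$ and $T\ge A$ there are integers $n_l\ge0$, $l\ge0$, with
\[\sum_l2^ln_l\le CT/\eta,\qquad C=C(A,b,r),\]
and the following property. One Markov kernel, not depending on $h$, transforms independent Poisson processes on $(0,A]$ with intensities $n_l(2^{-l}\nu_c+h)$ into a network within total variation distance $\eta$ of $P_h$.

Consequently, for every prior $\pi$ on this set,
\begin{equation}\label{ingster}
\Big\|\int P_h\,\pi(dh)-P_0\Big\|_{TV}\le\eta+\frac12\Big(\iint\exp\Big(\frac{CT}{\eta\nu_c}\langle h,h'\rangle\Big)\pi(dh)\pi(dh')-1\Big)^{1/2}.
\end{equation}
\end{thm}

\subsection{Probabilities of first and second kind errors}

\begin{prop}\label{p2}
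Let the $\Psi_{m,\alpha}$ be any $\alpha$-level tests of homogeneity with values in $\{0,1\}$. For every $T$ and every law in $\mathcal H_0$, the test \eqref{test} satisfies $\P(\Phi_\alpha=1)\le\alpha$.

Suppose now that $(p,c)$ has a profile on each period, that (S) holds and that $\ell\ge4A$. If $1\le n_k\le\kappa\ell$ and $m=Wn_k$, then
\[\P(\Phi_\alpha=0)\le\P\big(\Psi_{m,\alpha_k}(\Pi^*)=0\big)+3We^{-\kappa\ell},\]
where $\Pi^*$ is a Poisson process with intensity $mf_{pc}$.
\end{prop}

One may take for $k$ the smallest positive integer with $2^kA\kappa\ge1$. It does not depend on $T$, so $m$ is of order $T$ and $\alpha_k$ is a constant. The user does not need to know $\kappa$.

\subsection{Uniform separation rates}

Let $A=1$. For $h\in\mathbb L_2(0,1]$ and $\Delta\in\mathcal D_j$, $j\ge0$, the Haar coefficient $h_\Delta$ is $2^{j/2}$ times the difference of the integrals of $h$ over the right and left halves of $\Delta$. Put $h_{(0,2]}=-\int h$ and $E_j=\sum_{\Delta\in\mathcal D_j}h_\Delta^2$, so that $\|h\|_2^2=\sum_{j\ge-1}E_j$. For $\delta,\gamma,R>0$ and $\xi=2/(1+2\gamma)$, the Besov and weak Besov bodies are
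\begin{align*}
\mathcal B^\delta(R)&=\{h:\ E_j\le R^22^{-2j\delta}\text{ for all }j\ge0\},\\
\mathcal W^\gamma(R)&=\Big\{h:\ \#\{\Delta\in\textstyle\bigcup_{j\ge0}\mathcal D_j:|h_\Delta|>s\}\le(R/s)^\xi\text{ for all }s>0\Big\}.
\end{align*}

Fix $H>0$ and the constants $a,b,r$. As alternatives we take all networks satisfying (S) with $f_{pc}=\nu+h\le H$, where $\nu$ is a constant and $h$ vanishes on $(1,2]$. In \eqref{hawkes}, $h=\phi_c(\nu_c+h_{pc})-\phi_c(\nu_c)$, which equals $h_{pc}$ in the linear model. The uniform separation rate $\rho(\Phi_\alpha,\mathcal S,\beta)$ is the infimum of the $\rho$ such that $\P(\Phi_\alpha=0)\le\beta$ for all these networks with $h\in\mathcal S$ and $\|h\|_2>\rho$. Write
\[\rho_T(\delta)=\Big(\frac{\sqrt{\ln\ln T}}{T}\Big)^{\frac{2\delta}{1+4\delta}},\qquad\rho'_T(\gamma)=\Big(\frac{\ln T}{T}\Big)^{\frac{\gamma}{1+2\gamma}}.\]

\begin{thm}\label{t4}
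Let $\alpha,\beta>0$ with $\alpha+\beta<1$. The following statements hold for all large $T$, with constants $C,\varepsilon>0$ that do not depend on $T$.

\emph{(i)} Let $\Phi_\alpha$ be built from the tests of Section~\ref{sec:psi}, with $\ell\ge(2/\kappa)\ln T$. For all $\delta,\gamma,R>0$,
\[\rho(\Phi_\alpha,\mathcal B^\delta(R),\beta)\le C\rho_T(\delta),\qquad\rho(\Phi_\alpha,\mathcal W^\gamma(R),\beta)\le C\rho'_T(\gamma).\]

\emph{(ii)} Fix $\nu>0$, $0<\delta_1<\delta_2$, and reference networks with profiles $\nu+h$. Every test with level $\alpha$ at $h=0$ has second kind error larger than $\beta$ for some $\delta\in[\delta_1,\delta_2]$ and some $h\in\mathcal B^\delta(R)$ with $\|h\|_2\ge\varepsilon\rho_T(\delta)$.

\emph{(iii)} Let $\gamma>1/2$ and $0<\delta<\gamma/2$. Fix a subcritical linear Hawkes network with $h_{pc}=0$, started with no spike. Every test with level $\alpha$ at this network has second kind error larger than $\beta$ when $h_{pc}$ alone is replaced by some nonnegative $h\in\mathcal W^\gamma(R)\cap\mathcal B^\delta(R)$ with $\|h\|_2\ge\varepsilon\rho'_T(\gamma)$.

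The alternatives in \emph{(ii)} and \emph{(iii)} can be chosen with $\|h\|_\infty\to0$.
\end{thm}

So a single test attains both optimal rates in the complete model, logarithmic factors included. The rate $\rho'_T(\gamma)$ is the one obtained in \cite{STM} without self-excitation or feedback. Here the upper bound needs no additional Besov regularity.

\subsection{The price of silence}

The constant $\kappa$ is exponentially small when the memory is long, and one may ask whether another method avoids this. Let $d=2$. Let $\mathcal H_0(L)$ be the set of laws of two trains on $[-L,T]$ under which $\lambda_c(t)$ is a bounded measurable function of the ages of the child's own spikes in $[t-L,t)$.

As the alternative we take the Poissonian interactions model. The parent is a Poisson process on $\mathbb R$ with rate $\mu>0$. Given the parent, the child is a Poisson process with intensity $\nu+\int h(t-s)\,dN_p(s)$, where $\nu>0$, $h\ge0$ vanishes outside $(0,A]$, and $0<\|h\|_1<\infty$. The probability that the child is silent for a long time decays at the rate
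\[\Gamma=\nu+\mu\big(1-e^{-\|h\|_1}\big).\]

\begin{thm}\label{t5}
Let $\alpha,\beta\in(0,1)$. There is a constant $C$ such that, for all $L\ge A+2$ and $T>0$:

\emph{(i)} every test with level $\alpha$ on $\mathcal H_0(L)$ has power at most $\alpha+C(T+1)Le^{-\Gamma L}$;

\emph{(ii)} if $T\ge CLe^{\Gamma L}$, a test based on Theorem~\ref{t1} has level $\alpha$ on $\mathcal H_0(L)$ and power at least $1-\beta$.
\end{thm}

When $\alpha+\beta<1$, the shortest useful recording time is therefore $e^{\Gamma L}$, within a factor of order $L$ on either side. The null laws used for (i) have a deterministic parent. Hence (i) also applies to tests that are only required to be valid conditionally on the parents. Letting $L\to\infty$ shows that some restriction on the memory of the child is necessary.

\section{Conclusion}

Up to a constant factor in the recording time, inference on an interaction in the complete Hawkes model is inference on a Poisson intensity. This settles the question of \cite{STM} on self-excitation, and handles non-stationarity as long as the parameters are constant, or nearly so, on periods of logarithmic length.

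We have not optimized the constant and we report no simulation. For independent Poisson trains of total rate $\Lambda$, a fraction $e^{-\Lambda\max(u,A)}$ of the spikes visit lag $u$. With two trains at 50 Hz and $A=10$ ms, the available depth is about 14\% of the number of parent spikes. Theorem~\ref{t5} concerns the model-free null hypothesis, and better constants may be possible if one trusts the linear model. We have also assumed that every neuron acting on the child is recorded.

In a large network it is not necessary to wait for all neurons to be silent. Suppose that each intensity depends on at most $K$ unknown neurons. For a set $S$, run the test on the trains of $S\cup\{p,c\}$ only. Declare an edge from $p$ to $c$ if there is $S$ with $|S|\le K$ such that, for all $S'$ with $|S'|\le K$, the test on $S\cup S'$ rejects at level $\alpha d^{-K-2}$. Taking for $S'$ the true inputs of $c$ shows that the probability of any false edge is at most $\alpha$. When $S$ is that set, Theorem~\ref{t1} applies for every $S'$ with the same profile. If the intensities are bounded above and below, $\kappa$ then depends on $K$ and not on $d$.

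\section{Proofs}

The letter $C$ denotes constants that may change from line to line. We use the exponential local martingales, Girsanov's theorem and the likelihood formula for marked point processes \cite{Bre,Jac}. The lemmas are proved in Section~\ref{sec:lem}.

\subsection{Proof of Theorem~\ref{t1}}

The first lemma is a form of the theorems of \cite{Mey,Kal}.

\begin{lem}\label{l1}
Consider a marked point process on $(0,T]$, with marks in a Borel space $E$ and compensator $\Lambda_t(dx)\,dt$. Let $\Xi$ be the point process of its marks, and let $\bar\Lambda=\int_0^T\Lambda_t\,dt$. Assume that $\bar\Lambda\le\mathfrak m$ almost surely, for a finite deterministic measure $\mathfrak m$. Given $\mathcal F_T$, let $\Xi'$ be a Poisson process with mean measure $\mathfrak m-\bar\Lambda$. Then $\Xi+\Xi'$ is a Poisson process with mean measure $\mathfrak m$.
\end{lem}

\begin{lem}\label{l2}
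Under (S1) and (S3), there are $\theta,C>0$, depending only on $A,b,r$, such that $\E e^{\theta N(I)}\le2e^{C(|I|+1)}$ for every interval $I\subset[-A,T]$.
\end{lem}

(i) Whether $t$ is retained, and the value of $(J_t,U_t)$, are measurable functions of $t$ and of the spikes strictly before $t$. They are therefore predictable. The same holds if the quiet times are restricted to a predictable set. Splitting the time integral according to the value $s$ of $\sigma_t$ and substituting $t=s+u$ gives, for every measurable $G\ge0$,
\begin{equation}\label{occ}
\int_{I_w}\1\{t\text{ retained},\,J_t=p\}\,G(U_t)\,dt=\int_0^{2A}\min\big(Y_p^w(u),n\big)\,G(u)\,du.
\end{equation}
For $(p,c)\in\mathcal E$, give the mark $(p,c,U_t)$ to each spike of $c$ at a retained time $t$ with $J_t=p$. Discard all other spikes. By \eqref{profile} and \eqref{occ}, the measure $\bar\Lambda$ on $\mathcal E\times(0,2A]$ has density
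\[\sum_w\min\big(Y_p^w(u),n\big)f^w_{pc}(u)\le Wnf_{pc}(u),\]
with equality on $\Omega_p(n)$. Apply Lemma~\ref{l1}, with the right-hand side as the density of $\mathfrak m$. The restrictions of $\Xi+\Xi'$ to the sets $\{(p,c)\}\times(0,2A]$ are independent Poisson processes. On $\Omega_p(n)$, the process $\Xi'$ has no point with first coordinate $p$. This proves (i).

(ii) Let $\sigma\le t$ be a stopping time. On $\{N(\sigma,t]=0\}$, condition (S1) gives
\[\int_\sigma^t\sum_q\lambda_q(s)\,ds\le b(t-\sigma)+bN[\sigma-A,\sigma].\]
The local martingale $t'\mapsto\1\{N(\sigma,t']=0\}\exp(\int_\sigma^{t'}\sum_q\lambda_q)$ is thus bounded on $[\sigma,t]$ by an $\mathcal F_\sigma$-measurable variable. Its conditional mean is one, and hence
\begin{equation}\label{silent}
\P(N(\sigma,t]=0\mid\mathcal F_\sigma)\ge\exp\big(-b(t-\sigma)-bN[\sigma-A,\sigma]\big).
\end{equation}

Consider a period $(t_0,t_0+\ell]$. Put $B=\lfloor\ell/(4A)\rfloor\ge\ell/(8A)$ and $t_k=t_0+4Ak$. For $0\le k<B$, let $\zeta_k$ be the indicator that $(t_k,t_{k+1}]$ contains exactly one spike, emitted by $p$ during $(t_k+A,t_k+2A]$. Such a spike visits every lag within the period. So $Y^w_p(u)\ge\sum_k\zeta_k$ for all $u$.

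By (S2), the conditional probability that the first spike after $t_k$ is emitted by $p$ during $(t_k+A,t_k+2A]$ is at least
\[a\int_{t_k+A}^{t_k+2A}\P(N(t_k,s)=0\mid\mathcal F_{t_k})\,ds.\]
Applying \eqref{silent} at $t_k$, and again at that first spike, we get
\[z_k:=\E(\zeta_k\mid\mathcal F_{t_k})\ge aA\,e^{-5Ab-b}\exp\big(-bN[t_k-A,t_k]\big).\]
By Lemma~\ref{l2} and Markov's inequality, there is $M=M(A,b,r)$ such that $N[t_0-A,t_0+\ell]\le M\ell$ with probability at least $1-2e^{-\ell}$. On this event, Jensen's inequality gives
\[\sum_kz_k\ge B\,aA\,e^{-5Ab-b}e^{-bM\ell/B}\ge4\kappa\ell\]
for some $\kappa=\kappa(A,a,b,r)\in(0,1]$.

Since $\E(e^{-\zeta_k}\mid\mathcal F_{t_k})\le e^{-z_k/2}$, we have $\E\exp\sum_k(z_k/2-\zeta_k)\le1$. Therefore
\[\P\Big(\sum_k\zeta_k\le\kappa\ell,\ \sum_kz_k\ge4\kappa\ell\Big)\le e^{-\kappa\ell}.\]
A union bound over the periods completes the proof.

\subsection{Proof of Proposition~\ref{p1}}

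Let $\mathcal T$ be the set of retained times with $J_t=p$, and write $F_t=f^w_{pc}(U_t)$ for $t\in\mathcal T\cap I_w$. The process
\[Z_t=\prod_{s\in N_c\cap\mathcal T,\ s\le t}(1+\epsilon_s)^{-1}\ \exp\Big(\int_{\mathcal T\cap(0,t]}\epsilon_sF_s\,ds\Big)\]
is a positive local martingale. Its square is a positive local martingale, started at one, multiplied by $\exp(\int_{\mathcal T\cap(0,t]}\epsilon_s^2F_s/(1+\epsilon_s)\,ds)$. By \eqref{occ}, $\E Z_\sigma^2\le\exp(2\epsilon^2Wn\|f_{pc}\|_1)$ for all stopping times $\sigma\le T$.

Hence $Z$ is a martingale, and $\mathbb Q=Z_T\P$ is a probability with $\|\mathbb Q-\P\|_{TV}\le\frac12(\E Z_T^2-1)^{1/2}$. Under $\mathbb Q$ the intensity of $N_c$ on $\mathcal T$ is $F_t$, so the completed sample in the preceding proof is Poisson. Use the same completion under $\P$. Total variation does not increase under a Markov kernel, and the result follows.

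\subsection{Proof of Theorem~\ref{t2}}

For the right inequality, apply a Poisson decision rule to $\Pi_{pc}(\lfloor\kappa T\rfloor)$. By Theorem~\ref{t1}, this sample equals a Poisson process with intensity $\lfloor\kappa T\rfloor f_\theta$ except with probability at most $3e^{-\kappa T}$.

For the left inequality, let $n=\lceil T/A\rceil$. We simulate the reference network from a Poisson process with intensity $nf_\theta$, without knowing $\theta$. Assign its points uniformly at random to $n$ groups, which gives $n$ independent Poisson processes with intensity $f_\theta$. Draw the trains other than $N_c$. The parent has at most $n$ spikes $s_i$ in $(0,T]$, and the intervals $(s_i,s_i+A]$ are disjoint.

On the $i$th of these intervals, place the points of the $i$th group that lie in $(0,A]$, shifted by $s_i$. Next concatenate the restrictions of the $n$ groups to $(A,2A]$. This gives a homogeneous Poisson process with rate $f_\theta(2A)$ on an interval of length $nA\ge T$, which we use to fill the rest of $(0,T]$. The result, restricted to $(0,T]$, has exactly the reference law. Every rule for the network thus gives a randomized Poisson rule with no larger maximal risk.

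\subsection{Proof of Theorem~\ref{t3}}

Write $\nu=\nu_c$. A \emph{cell} is a pair $(s,u)$ with $s\in N_p$, $u\in(0,A]$ and $s+u\le T$. Its time is $t=s+u$, and its level is $l=\lceil\log_2N_p[t-A,t)\rceil$. All cells with a given time have the same level $l$, and there are at most $2^l$ of them.

Let $V=\sum_{s\in N_p}N_p[s-A,s+A]^2$. Covering $(0,T]$ by intervals of length $A$ and using Lemma~\ref{l2} to bound third moments, we obtain $\E_hV\le C_1T$ with $C_1=C_1(A,b,r)$. Put
\[n_l=\lfloor4^{1-l}C_1T/\eta\rfloor,\qquad\text{so that}\qquad\sum_l2^ln_l\le8C_1T/\eta.\]
Call a cell of level $l$ \emph{served} if it is among the first $n_l$ cells with its lag and its level. A cell $(s,u)$ of level $l$ satisfies $N_p[s-A,s+A]>2^{l-1}$. So at most $4^{1-l}V$ cells have a given lag and level $l$. Hence all cells are served on the event $\{V\le C_1T/\eta\}$, whose $P_h$-probability is at least $1-\eta$.

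We now work under $P_0$, where the child has intensity $\lambda^0_c\ge\nu$. As in the cluster representation \cite{HO}, we attribute spikes to causes. Independently for each spike $t$ of $c$, attribute it to each served cell of time $t$ with probability $2^{-l}\nu/\lambda_c^0(t)$, and to no cell with the remaining probability. Mark an attributed spike with the level and the lag of its cell.

Let $Y_l(u)\le n_l$ be the number of served cells with level $l$ and lag $u$. In the filtration that includes the attributions, $\bar\Lambda$ has density $2^{-l}\nu Y_l(u)$. Lemma~\ref{l1} completes the marks to independent Poisson processes $\Xi_l^*$ with intensities $n_l2^{-l}\nu$. Let $\mathbb Q_0$ be the joint law of the network, the attributions and the completion. Define $\mathbb Q_h=L_h\mathbb Q_0$, where
\[L_h=\prod_l\Big[e^{-n_l\|h\|_1}\prod_{u\in\Xi_l^*}\big(1+2^lh(u)/\nu\big)\Big].\]
This is a Poisson likelihood ratio. Under $\mathbb Q_h$, the $\Xi_l^*$ are therefore independent Poisson processes with intensities $n_l(2^{-l}\nu+h)$. Since $L_h$ is a function of $(\Xi_l^*)_l$, the conditional law of the network given $(\Xi_l^*)_l$ is the same under $\mathbb Q_h$ as under $\mathbb Q_0$. This conditional law is our Markov kernel.

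To find the law of the network under $\mathbb Q_h$, integrate $L_h$ first over the completion and then over the attributions. With $H_t=\sum_{s:\,(s,t-s)\text{ served}}h(t-s)$, the resulting density with respect to $P_0$ is
\[\exp\Big(-\int_0^TH_t\,dt\Big)\prod_{t\in N_c}\Big(1+\frac{H_t}{\lambda^0_c(t)}\Big).\]
When all cells are served, this equals $dP_h/dP_0$ by the likelihood formula. The two laws thus agree on an event of $P_h$-probability at least $1-\eta$, so their distance is at most $\eta$. For $h=0$ they are equal.

Finally, $\E_{\mathbb Q_0}L_hL_{h'}=\exp(\sum_l2^ln_l\langle h,h'\rangle/\nu)$ and $\langle h,h'\rangle\ge0$. Inequality \eqref{ingster} follows from the bound $4\|\cdot\|_{TV}^2\le\chi^2$ and the contraction of total variation under the kernel.

\subsection{Proof of Proposition~\ref{p2}}

Under $\mathcal H_0$ the function $f_{pc}$ is constant. By Theorem~\ref{t1}(i), the $k$th term of \eqref{test} is at most $\Psi_{Wn_k,\alpha_k}$ applied to a homogeneous Poisson process. Its expectation is at most $\alpha_k$, and $\sum_k\alpha_k=\alpha$. Under the alternative, $\Phi_\alpha=0$ implies that $\Omega_p(n_k)$ fails or that $\Psi_{m,\alpha_k}(\Pi^*_{pc})=0$. Theorem~\ref{t1}(ii) concludes.

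\subsection{Proof of Theorem~\ref{t4}}

\begin{lem}\label{l3}
The test $\Psi_{m,\alpha}$ of Section~\ref{sec:psi} has level $\alpha$ for every homogeneous Poisson process. Let $m\ge3$, and consider a Poisson process with intensity $m(\nu+h)\le mH$, where $h$ vanishes on $(1,2]$. There is $C=C(\alpha,\beta,H)$ such that the test rejects with probability at least $1-\beta$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $h_\Delta^2\ge C\ln m/m$ for some $\Delta\in\mathcal D_j$ with $-1\le j\le j_0$;
\item[\rm(b)] $E_j\ge C\big(\sqrt{2^jy}/m+y/m+2^jy\ln m/m^2\big)$ for some $0\le j\le j_0$.
\end{enumerate}
\end{lem}

(i) Use Proposition~\ref{p2} with the fixed $k$ described after it. Then $m\asymp T$, $y\asymp\ln\ln T$, and $3We^{-\kappa\ell}\le\beta/2$ for large $T$. It suffices to bound $\|h\|_2$ when (a) and (b), taken with $\alpha_k$ and $\beta/2$, both fail.

Let $h\in\mathcal B^\delta(R)$. Choose $J$ with $2^J\asymp(m/\sqrt y)^{2/(1+4\delta)}$, so that $J\le j_0$ for large $T$. Use (a) for $j=-1$, (b) for $0\le j\le J$, and the Besov condition for $j>J$. This gives
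\[\|h\|_2^2\le C\Big(\frac{\ln m}m+\frac{\sqrt{2^Jy}}m+\frac{Jy}m+\frac{2^Jy\ln m}{m^2}+2^{-2J\delta}\Big)\le C\rho_T(\delta)^2.\]

Let $h\in\mathcal W^\gamma(R)$. Since $|h|\le H$, the coefficients of level $j>j_0$ satisfy $|h_\Delta|\le H2^{-j/2}\le H/m$. As (a) fails, all coefficients are at most $\theta=C\sqrt{\ln m/m}$ in absolute value. Hence
\[\|h\|_2^2\le\theta^2+\int_0^\theta2s(R/s)^\xi\,ds\le C\theta^{2-\xi}\le C\rho'_T(\gamma)^2.\]

For the lower bounds we follow Ingster's method \cite{Ing}. It suffices to find a prior on the stated alternatives whose mixture is at distance less than $1-\alpha-\beta$ from the null law.

(ii) By the simulation in the proof of Theorem~\ref{t2}, we may replace the network by a Poisson process with intensity $m(\nu+h)$, where $m=\lceil T\rceil$. For a mixture of these processes, $1+\chi^2=\E\exp(m\langle h,h'\rangle/\nu)$, with $h,h'$ independent draws from the prior.

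Put $z=\sqrt{\ln\ln T}/T$. Let $\mathcal J$ be the set of integers $j$ such that $2^j=z^{-2/(1+4\delta(j))}$ for some $\delta(j)\in[\delta_1,\delta_2]$. Then $|\mathcal J|\asymp\ln T$. Draw $j$ uniformly in $\mathcal J$. Let the coefficients of level $j$ be independent uniform signs times $\theta_j=\varepsilon2^{-j(\delta(j)+1/2)}$, and let all other coefficients vanish.

For $\varepsilon\le R$ we have $h\in\mathcal B^{\delta(j)}(R)$ and $\|h\|_2=\|h\|_\infty=\varepsilon\rho_T(\delta(j))$. Different levels are orthogonal, and $2^j\theta_j^4=\varepsilon^4z^2$. Therefore
\[\chi^2\le\frac1{|\mathcal J|}\max_{j\in\mathcal J}\cosh(m\theta_j^2/\nu)^{2^j}\le\frac{(\ln T)^{2\varepsilon^4/\nu^2}}{|\mathcal J|},\]
which tends to zero for small $\varepsilon$.

(iii) Since $\xi<1$ and $2\delta<\gamma$, there is $\tau>0$ with $(2+\tau)\xi<2$ and $(2+\tau)\delta<\gamma$. Put $\theta^2=\varepsilon_0\ln T/T$. Let $D=2^{j_1}$ be the largest power of two with $D\theta^\xi\le\varepsilon_1$, where $\varepsilon_0,\varepsilon_1$ are small constants. Let $j$ be the smallest integer with $2^j\ge D^{2+\tau}$. In each interval of $\mathcal D_{j_1}$, choose independently and uniformly one subinterval from $\mathcal D_j$. Let $h$ equal $\theta2^{j/2}$ on the chosen intervals and zero elsewhere. Then
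\[\|h\|_2^2=D\theta^2\asymp\theta^{2\gamma\xi}\asymp\rho'_T(\gamma)^2,\qquad\|h\|_\infty\asymp\theta^{1-(2+\tau)\xi/2}\to0.\]

At each level $j'$ with $j_1\le j'<j$ there are exactly $D$ nonzero coefficients, of modulus $\theta2^{-(j-j')/2}$. At the other levels $j'\ge0$ there are none. The number of coefficients exceeding $s$ is thus at most $2D\log_2^+(\theta/s)\le C(\xi)D(\theta/s)^\xi$. So $h\in\mathcal W^\gamma(R)$ for small $\varepsilon_1$. Moreover $2^{-2j\delta}\asymp\theta^{2(2+\tau)\delta\xi}$ is of larger order than $D\theta^2$, so $h\in\mathcal B^\delta(R)$ for large $T$.

As $\|h\|_1\to0$, these networks satisfy (S) with common constants. Apply \eqref{ingster} with $\eta=(1-\alpha-\beta)/2$. The variable $\langle h,h'\rangle/\theta^2$ is binomial with parameters $D$ and $D2^{-j}$. Hence
\[\E e^{CT\langle h,h'\rangle}\le\exp\big(D^22^{-j}T^{C\varepsilon_0}\big)\le\exp\big(D^{-\tau}T^{C\varepsilon_0}\big).\]
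Since $D\ge T^{\xi/3}$ for large $T$, this tends to one if $\varepsilon_0$ is small enough.

\subsection{Proof of Theorem~\ref{t5}}

(i) Let $\P$ be the alternative law. Let $G$ be the event that $N_c[t-L,t)\ge2$ for all $t\in[0,T]$. We bound $\P(G^{\mathsf c})$, and then show that every $\alpha$-level test $\Phi$ satisfies $\E(\Phi\1_G)\le\alpha$.

If $G$ fails, one of the intervals $[i+1-L,i)$, $0\le i\le\lfloor T\rfloor$, contains at most one spike of $c$. Let $X$ be the number of spikes of $c$ in such an interval. Given the parent, $X$ is Poisson with mean at least $\nu(L-1)+\|h\|_1X'$, where $X'$ counts the parent spikes in an interval of length $L-1-A$. Take $z=1/L$. By concavity, $1-e^{-(1-z)\|h\|_1}\ge(1-z)(1-e^{-\|h\|_1})$, and so
\[\P(X\le1)\le z^{-1}\E z^X\le L\exp\big(-(1-z)\Gamma(L-1-A)\big)\le CLe^{-\Gamma L}.\]
Hence $\P(G^{\mathsf c})\le C(T+1)Le^{-\Gamma L}$.

Fix a path $\omega\in G$. Let $t_{-1}<t_0$ be its last two child spikes before $0$, and let $t_1<\dots<t_K$ be its child spikes in $(0,T]$. Put $x_k=t_k-t_{k-1}$ for $0\le k\le K$. For almost every $\omega\in G$, the $x_k$ are distinct, $t_K<T$, and $x_k+x_{k+1}<L$ for $k<K$. Choose $\eta=\eta(\omega)>0$ such that the intervals $[x_k,x_k+\eta]$ are disjoint, $t_K+\eta<T$, and $x_k+x_{k+1}+2\eta<L$.

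For $M>0$, define a law $\mathbb Q_{\omega,M}$ as follows. The parent train, and the child train on $[-L,0]$, are those of $\omega$. The intensity of the child at $t$ equals $M$ if the following hold for some $0\le k<K$: its last two spikes lie in $[t-L,t)$, their gap lies in $[x_k,x_k+\eta]$, and the age of the last one is at least $x_{k+1}$. Otherwise the intensity is zero. This law belongs to $\mathcal H_0(L)$.

Realize it with independent standard exponential variables $e_1,\dots,e_K$. On the event $\sum_ke_k\le\eta M$, induction on $k$ shows that the $k$th gap is $x_k+e_k/M$, and that no spike follows the $K$th. The path is then $\omega^M$, obtained from $\omega$ by moving each $t_k$, $k\ge1$, to $t_k+(e_1+\dots+e_k)/M$. Set $\Phi(\omega^M)=0$ if a point is moved beyond $T$, and write $\E_e$ for expectation over the $e_k$. Since $\Phi$ has level $\alpha$ under $\mathbb Q_{\omega,M}$,
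\[\limsup_{M\to\infty}\E_e\Phi(\omega^M)\le\alpha\quad\text{for almost every }\omega\in G.\]

Under $\P$, given the parent, the child on $[-L,0]$ and $K$, the vector $(t_1,\dots,t_K)$ has a Lebesgue density. Translations are continuous in $\mathbb L_1(\mathbb R^K)$. Applying this to the density multiplied by $\1_G$, and using dominated convergence, gives $\E[\1_G\E_e\Phi(\omega^M)]\to\E(\Phi\1_G)$. By Fatou's lemma, $\E(\Phi\1_G)\le\alpha$. This proves (i).

(ii) Take $W=1$, and restrict the quiet times to the predictable set where $N_c[t-L,t)=0$. On this set the profile is constant under $\mathcal H_0(L)$ and equals $\nu+h$ under $\P$. Fix a depth $n$, not depending on $L$, such that $\Psi_{n,\alpha}$ has power at least $1-\beta/2$ against the intensity $n(\nu+h)$. This is possible because, for the coarsest interval, $D_\Delta$ has mean $-n\|h\|_1$ and variance $O(n)$, while $\E X_\Delta=O(n)$ and $x=O(\ln n)$. By Theorem~\ref{t1}(i), the test $\1_{\Omega_p(n)}\Psi_{n,\alpha}(\Pi_{pc}(n))$ has level $\alpha$. It remains to show that $\P(\Omega_p(n))\ge1-\beta/2$.

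Consider the event that the child has no spike in $[0,L+3A]$ and that the parent has exactly one spike in $[L-A,L+3A]$, located in $[L,L+A]$. On this event that spike visits every lag at a restricted quiet time. Conditioning on the parent shows that its probability is at least
\[e^{-\nu(L+3A)}\ \E e^{-\|h\|_1N_p[-A,L-A)}\ \mu Ae^{-4\mu A}e^{-\|h\|_1}\ge C^{-1}e^{-\Gamma L}.\]
Its translates by multiples of $L+5A$ are independent. So $\inf_uY^1_p(u)$ is at least a binomial variable with mean at least $\lfloor T/(L+5A)\rfloor C^{-1}e^{-\Gamma L}$. If $T/(Le^{\Gamma L})$ exceeds a large enough constant, Chebyshev's inequality shows that this variable is at least $n$ with probability at least $1-\beta/2$.

\subsection{Proof of lemmas}\label{sec:lem}

\subsubsection{Proof of Lemma~\ref{l1}}

Let $\psi\ge0$ be measurable on $E$, and let $\Xi_t$ consist of the marks up to time $t$. The process
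\[Z_t=\exp\Big(-\int\psi\,d\Xi_t+\int_0^t\!\!\int(1-e^{-\psi})\,d\Lambda_s\,ds\Big)\]
is a local martingale bounded by $e^{\mathfrak m(E)}$, so $\E Z_T=1$. Moreover
\[\E\big(e^{-\int\psi\,d\Xi'}\mid\mathcal F_T\big)=\exp\Big(-\int(1-e^{-\psi})\,d(\mathfrak m-\bar\Lambda)\Big).\]
Hence $\E e^{-\int\psi\,d(\Xi+\Xi')}=\E Z_T\cdot\exp(-\int(1-e^{-\psi})\,d\mathfrak m)$. This is the Laplace functional of the Poisson process with mean measure $\mathfrak m$.

\subsubsection{Proof of Lemma~\ref{l2}}

Choose $\epsilon\in(0,1)$ with $r'=(1+\epsilon)e^{\epsilon A}r<1$, and let $\theta_0=\min(\epsilon/b,1/b^2)$. For $I=[t_0,t_1]$, put
\[\psi(s)=\theta_0\min\big(1,e^{-\epsilon(t_0-s)}\big)\1_{s\le t_1}.\]
Then $\psi(s+u)\le e^{\epsilon A}\psi(s)$ for $0<u\le A$, and $\int\psi\le\theta_0(|I|+1/\epsilon)$. Let $S_-$ and $S_+$ be the integrals of $\psi$ against $\sum_qv_qN_q$ over $[-A,0]$ and $(0,T]$ respectively. Since $v_q\psi\le\epsilon$, we have $e^{v_q\psi}-1\le(1+\epsilon)v_q\psi$. Thus (S1) gives
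\[\sum_q\int_0^T(e^{v_q\psi(t)}-1)\lambda_q(t)\,dt\le2b\int\psi+r'(S_-+S_+).\]
The exponential of $S_+$ minus the left-hand side has conditional mean at most one given $\mathcal F_0$. Multiplying by $e^{S_-}$ and using (S3), we obtain
\[\E e^{(1-r')(S_-+S_+)}\le e^{2b\int\psi}\,\E e^{S_-}\le2e^{2b\int\psi}.\]
As $S_-+S_+\ge\theta_0N(I)$, the lemma holds with $\theta=(1-r')\theta_0$.

\subsubsection{Proof of Lemma~\ref{l3}}

\emph{Level.} Under homogeneity, given the counts $X_\Delta$ of one level, the $D_\Delta$ of that level are independent sums of $X_\Delta$ uniform signs. By Hoeffding's inequality, each single test rejects with probability at most $2e^{-x}$. There are at most $2m^2$ of them, for a total of at most $\alpha/2$.

The terms of $Q_j$ with $X_\Delta\le1$ vanish. For the others, with $g$ a standard Gaussian variable and $0<s<1/(2M_j)$, we have conditionally
\[\E e^{sD_\Delta^2}=\E e^{\sqrt{2s}\,gD_\Delta}\le\E e^{sX_\Delta g^2}=(1-2sX_\Delta)^{-1/2}.\]
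Hence $\ln\E e^{sQ_j}\le s^2V_j/(1-2sM_j)$. Chernoff's bound, as in \cite[Lemma 1]{LM}, gives $\P(Q_j>2\sqrt{yV_j}+2yM_j)\le e^{-y}$. The $j_0+1$ levels contribute at most $\alpha/2$.

\emph{Power.} Let $\Delta\in\mathcal D_j$ and $v=mH2^{-j}$. Then $\operatorname{Var}D_\Delta=\E X_\Delta\le v$. Also $\E D_\Delta=m2^{-j/2}h_\Delta$ for $j\ge0$, and $\E D_\Delta=mh_\Delta$ for $j=-1$. With probability at least $1-\beta$,
\[|D_\Delta|\ge|\E D_\Delta|-\sqrt{2v/\beta}\qquad\text{and}\qquad X_\Delta\le2v/\beta.\]
Since $x\le C\ln m$, this proves case (a).

For case (b), note that $D_\Delta^2-X_\Delta$ is the sum, over ordered pairs of distinct points of $\Delta$, of the product of their signs. The Poisson factorial moment formulas give its mean $(\E D_\Delta)^2$ and its variance $4(\E D_\Delta)^2\E X_\Delta+2(\E X_\Delta)^2$. Therefore
\[\E Q_j=m^22^{-j}E_j,\qquad\operatorname{Var}Q_j\le4v\,\E Q_j+2^{j+1}v^2.\]
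Furthermore, $\E V_j\le2\sum_\Delta\E X_\Delta(X_\Delta-1)\le2^{j+1}v^2$ and $\E e^{M_j}\le2^je^{2v}\le m^2e^{2v}$. By the inequalities of Chebyshev and Markov, with probability at least $1-\beta$,
\[Q_j\ge\tfrac12\E Q_j-C2^{j/2}v,\qquad V_j\le C2^jv^2,\qquad M_j\le2v+C\ln m.\]
Since $y\ge1$, the test then rejects as soon as $\E Q_j\ge C(\sqrt{2^jy}\,v+yv+y\ln m)$. Dividing by $m^22^{-j}$ gives condition (b).

\end{document}
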